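\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\prob}[1]{\mathbb{P}\left[#1\right]}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Er}{\mathsf{E}}

\begin{document}
\title{Computational Polarization:\\ A Short Proof via the Mean Runtime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pilanci's computational polarization theorem, which
states that the runtime distribution of a random virtual worker converges
almost surely in $L_p$ to a step function whose location follows the base
distribution. The original argument combines erasure channel polarization with
a convergence theorem for Banach space martingales. Ours uses neither. We track
a single number, the mean runtime, and show that the distance from a runtime
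distribution to a point mass is at most twice the next increment of its mean.
Since the means form a nonnegative martingale, they converge, and the theorem
follows, including the endpoint $p=1$. The same inequality gives an exponential
rate and the exact moment condition for convergence. We also derive the
resulting guarantees on the overall runtime.
\end{abstract}

\section{Introduction}
A distributed computation that waits for all of its workers runs at the speed
of the slowest one. Coded computing avoids this delay by assigning redundant
tasks \cite{lee}. Polar codes \cite{arikan} are attractive for this purpose
because they can be encoded and decoded in nearly linear time \cite{bartan}.
Their basic step replaces two workers by two virtual workers, whose runtimes are
the maximum and the minimum of the original runtimes. Pilanci
\cite[Theorem~1]{pilanci} proved that iterating this step makes the runtimes
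asymptotically deterministic, and identified the distribution of their limits.
This is the computational polarization theorem.

In this paper, we show that the theorem follows from the convergence of one
real valued sequence.

\subsection{Overview of Our Results}
Let $X$ and $X'$ be independent copies of a runtime. The mean runtimes of the
two virtual workers built from them differ by
\[
 \Er\max(X,X')-\Er\min(X,X')=\Er|X-X'|\,.
\]
Hence the mean can settle down only if the runtime becomes concentrated. It does
settle down, being a nonnegative martingale. This is the entire argument, and we
carry it out in Section~\ref{sec:limit}. The only cited result it uses is Doob's
convergence theorem for nonnegative real martingales, applied once.

The remaining results are complements, and the main proof does not depend on
them. Theorem~\ref{thm:runtime} bounds the overall runtime of the coded scheme.
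Theorem~\ref{thm:rate} shows that the convergence is exponentially fast, and
that it holds exactly when the runtime has a finite moment of some positive
order. The proof of Theorem~\ref{thm:rate} dispenses with Doob's theorem as well.

\subsection{Prior Work}
At a fixed time $t$, the runtime process is the erasure process of Ar{\i}kan
\cite{arikan}. Hassani, Alishahi and Urbanke \cite{hau} showed that along almost
every path its limit is a step function of the initial erasure probability, with
a uniformly distributed threshold; see also \cite{geiger}. Such pointwise
statements do not by themselves give norm convergence on an unbounded time axis.
The proof in \cite{pilanci} therefore has three parts: a uniform bound on
expected $L_p$ norms, the convergence theorem for martingales in a separable
dual Banach space, and Ar{\i}kan's theorem at each $t$ to identify the limit.
One elementary inequality replaces all three here, and the pointwise statements
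come out as consequences.

Several ingredients of our argument are known. The idea of extracting
polarization from the vanishing increments of a convergent martingale is
Ar{\i}kan's \cite{arikan}. For uniform runtimes, the mean runtime is the average
erasure probability of a synthetic channel. Dr\u{a}goi and Cristescu
\cite[Section~4.3]{dc} related its limit to the threshold, whose existence they
took from earlier work, and Wang and Dr\u{a}goi \cite[Section~VI-A]{wd} observed
that this average is a bounded, hence convergent, martingale. The quantity
$\Er|X-X'|$ is Gini's classical mean difference, which has served to prove
convergence of distributions in other models \cite{cao}. Our contribution is to
recognize the increment of the mean as half of the Gini mean difference, so that
convergence of the means alone proves the functional theorem. We are not aware
of an earlier proof along these lines.

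For the complements we use two further known arguments, both reproduced in full:
Tal's proof \cite{tal} of the fast polarization theorem of Ar{\i}kan and Telatar
\cite{at}, and the standard contraction of $\sqrt{z(1-z)}$ under the erasure
recursion (see, e.g., \cite{hau,pilanci}). Finer runtime estimates for shifted
exponential workers appear in \cite{fm}.

\subsection{Notation}
We write $H_a(t)=1[t\ge a]$ for the cumulative distribution function (CDF) of
the Dirac measure $\delta_a$. The norms $\|\cdot\|_{L_p}$ refer to Lebesgue
measure on $\mathbb{R}$. The symbols $\mathbb{P}$ and $\E$ refer to the random
path defined below, while $\mathsf{P}$ and $\Er$ refer to the runtimes, with the
path held fixed. Logarithms are natural.

\section{Preliminaries}
\subsection{Problem Setting}
The $N=2^n$ physical workers have independent runtimes, each distributed as a
random variable $T\ge0$ with CDF $F$. After $n$ levels of splitting there is one
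virtual worker for each string $b\in\{0,1\}^n$, with runtime $T_b$ and CDF
$F_b$. The empty string corresponds to $F$. Appending a $1$ (a \emph{slow step})
takes the maximum of two independent copies, and appending a $0$ (a \emph{fast
step}) takes their minimum. Thus
\[
 F_{b1}=F_b^2\,,\qquad F_{b0}=1-(1-F_b)^2\,.
\]

\subsection{The Functional Process}
Let $b_1,b_2,\ldots$ be independent fair bits, which we call the \emph{path}.
Put $\epsilon_n=1-2b_n$, and let $F_n$ denote $F_{b_1\cdots b_n}$. This process
starts at $F$ and satisfies
\begin{equation}\label{eq:process}
 F_{n+1}(t)=F_n(t)+\epsilon_{n+1}F_n(t)\big(1-F_n(t)\big)\,.
\end{equation}
In particular $\E F_n(t)=F(t)$ for all $n$ and $t$. Since $F_n$ depends on only
$n$ bits, any expectation of a function of $F_n$ is a finite average. The tail
$G_n=1-F_n$ becomes $G_n^2$ in a fast step and $G_n(2-G_n)$ in a slow step, so
\begin{equation}\label{eq:tail}
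 G_n^2\le G_{n+1}\le 2G_n\,.
\end{equation}

\section{Limiting Distribution and Overall Runtime}
\subsection{Limiting Distribution}\label{sec:limit}
We now state and prove the main theorem.

\begin{theorem}[Computational polarization]\label{thm:main}
Suppose that $\Er T<\infty$. There is a random variable $t^*$, determined by the
path, with $\prob{t^*\le t}=F(t)$ for all $t$, such that with probability one
\[
 \lim_{n\to\infty}\|F_n-H_{t^*}\|_{L_p}=0\quad\text{for every }p\in[1,\infty)\,,
\]
and $F_n(t)\to H_{t^*}(t)$ for every $t\ne t^*$.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1]{pilanci}, which treats $1<p<\infty$. The law of
$t^*$ is the one derived in the proof given there; the expression $\prob{t^*>t}$
in that statement is a misprint. We do not assume that $F$ is continuous or has
bounded support.
\end{remark}

\begin{proof}
\emph{Step 1: the means converge.} Let
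\[
 m_n=\int_0^\infty\big(1-F_n(t)\big)\,dt\,,\qquad
 g_n=\int_0^\infty F_n(t)\big(1-F_n(t)\big)\,dt\,.
\]
Then $m_n$ is the mean of $F_n$, and $0\le g_n\le m_n\le2^n\,\Er T$ by
\eqref{eq:tail}. Integrating \eqref{eq:process} gives
\begin{equation}\label{eq:mean}
 m_{n+1}=m_n-\epsilon_{n+1}\,g_n\,.
\end{equation}
Hence $m_n$ is a nonnegative martingale, and it converges almost surely to a
finite limit $t^*$ (see the Appendix). In particular,
$g_n=|m_{n+1}-m_n|\to0$.

\emph{Step 2: the distributions follow their means.} Fix a path on which
$m_n\to t^*$, and let $X,X'$ be independent with CDF $F_n$. By \eqref{eq:mean},
their maximum has mean $m_n+g_n$ and their minimum has mean $m_n-g_n$. Jensen's
inequality in $X'$ gives
\[
 \Er|X-m_n|\le\Er|X-X'|=(m_n+g_n)-(m_n-g_n)=2g_n\,.
\]
Consequently,
\begin{equation}\label{eq:key}
 \|F_n-H_{t^*}\|_{L_1}
 =\int_{-\infty}^{t^*}\mathsf{P}[X\le t]\,dt+\int_{t^*}^\infty\mathsf{P}[X>t]\,dt
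 =\Er|X-t^*|\le 2g_n+|m_n-t^*|\longrightarrow0\,.
\end{equation}
As $|F_n-H_{t^*}|^p\le|F_n-H_{t^*}|$, convergence in every $L_p$ follows. For
$t\ne t^*$, Markov's inequality gives
$|F_n(t)-H_{t^*}(t)|\le\Er|X-t^*|/|t-t^*|\to0$.

\emph{Step 3: the law of the limit.} If $\prob{t^*=t}=0$, bounded convergence
yields
\[
 \prob{t^*\le t}=\E H_{t^*}(t)=\lim_{n\to\infty}\E F_n(t)=F(t)\,.
\]
This covers all but countably many $t$, and right continuity covers the rest.
\end{proof}

\begin{example}[The erasure channel]
Let $T$ equal $1$ with probability $z$ and $0$ otherwise. Then $m_n$ is the
erasure process started at $z$, and $g_n=m_n(1-m_n)$. The proof reduces to
Ar{\i}kan's proof of erasure polarization, and $\Er|X-m_n|\le2g_n$ holds with
equality. Thus the functional theorem needs no more machinery than its two-point
special case.
\end{example}

\subsection{Runtime of the Coded Scheme}
Fix a rate $R\in(0,1)$. The scheme places data on a set $S\subseteq\{0,1\}^n$ of
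$K=\lfloor RN\rfloor$ virtual workers and freezes the others. Its runtime is
$T_D=\max_{b\in S}T_b$. The benchmark in \cite{pilanci} is the quantile
$F^{-1}(R):=\sup\{t:F(t)\le R\}$. For any $s>F^{-1}(R)$,
Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:count}
 \prob{t^*<s}>R\,,
\end{equation}
so asymptotically there are enough virtual workers that finish before $s$. The
next result turns this count into guarantees for $T_D$.

\begin{theorem}[Overall runtime]\label{thm:runtime}
Let $\varepsilon>0$.
\begin{enumerate}
\item[(i)] Suppose that $\Er e^{aT}<\infty$ for some $a>0$. Put
$\lambda=\log(NR)/\varepsilon$, and let $S$ index the $K$ smallest values of
$\Er e^{\lambda T_b}$. Then
$\limsup_{N\to\infty}\Er T_D\le F^{-1}(R)+\varepsilon$.
\item[(ii)] Let $F$ be arbitrary. Put $s=F^{-1}(R)+\varepsilon$, and let $S$
index the $K$ largest values of $F_b(s)$. For each $\beta\in(0,\frac12)$ we have
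$\mathsf{P}[T_D>s]\le2^{-N^\beta}$ for all large $N$.
\end{enumerate}
\end{theorem}
We defer the proof to Section~\ref{sec:proofs}.

Part (i) is the Laplace transform guarantee of \cite[Theorem~4]{pilanci}. Its
hypothesis is needed for the rule to make sense, since otherwise
$1-F_b\ge(1-F)^N$ makes every transform infinite. Part (ii) is the
Ar{\i}kan--Telatar bound \cite{at}. It differs from the quantile guarantee in
\cite[Theorem~4]{pilanci}, which ranks the workers at time $F^{-1}(R)$ and
asserts the bound $2^{-c\sqrt N}$. That assertion fails as stated, as we now show.

\begin{example}[Ranking at the quantile]
Let $T$ be uniform on $[0,1]$, let $R=\frac12$, and let $S$ index the $N/2$
largest values of $F_b(\frac12)$. Complementing the bits of $b$ replaces
$F_b(\frac12)$ by $1-F_b(\frac12)$, so $S$ contains every $b$ with
$F_b(\frac12)>\frac12$. Choose $k$ with $n<2^k\le2n$, and let $b$ consist of $k$
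fast steps followed by $n-k$ slow steps. By \eqref{eq:tail},
$1-F_b(\frac12)\le2^{n-k}2^{-2^k}<\frac12$, so $b\in S$. Slow steps do not
decrease tails. Hence, for $0<\varepsilon<\frac12$,
\[
 \mathsf{P}\big[T_D>\tfrac12+\varepsilon\big]
 \ge\big(\tfrac12-\varepsilon\big)^{2^k}
 \ge\big(\tfrac12-\varepsilon\big)^{2n}\,,
\]
which is only polynomially small in $N$.
\end{example}

\section{Convergence Rate and Heavy Tails}
Inequality \eqref{eq:key} converts bounds on the increments of the mean into
bounds on the distance to the limit. This gives a rate of convergence, even for
runtimes of infinite mean.

\begin{theorem}[Rate and exact moment condition]\label{thm:rate}
Suppose that $\Er T^\alpha<\infty$ for some $\alpha>0$. Then all conclusions of
Theorem~\ref{thm:main} hold, and for each $\rho\in(\sqrt3/2,1)$,
\[
 \|F_n-H_{t^*}\|_{L_1}=O(\rho^n)\quad\text{as $n\to\infty$, almost surely,}
\]
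with a constant depending on the path. Conversely, if $\Er T^\alpha=\infty$ for
every $\alpha>0$, then $\|F_n-H_a\|_{L_p}=\infty$ on every path, for all $n$,
$a\in\mathbb{R}$ and $p\in[1,\infty)$.
\end{theorem}
This theorem is also proved in Section~\ref{sec:proofs}.

\section{Conclusion}
We proved the computational polarization theorem by following the mean runtime
of a virtual worker. Each split moves the mean by half the Gini mean difference,
so on every path where the mean converges, the distribution converges to a point
mass. It would be interesting to find a similarly short argument for workers
whose runtimes are not identically distributed.

\section{Proofs}\label{sec:proofs}
We begin with the fast polarization estimate. The argument is Tal's \cite{tal},
applied to all $t\ge s$ at once.

\begin{lemma}\label{lem:fast}
Suppose that $\Er T<\infty$, and fix $s>0$ and $\gamma\in(0,\frac12)$. On almost
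every path with $t^*<s$ there are integers $\ell$ and $n_0$ such that
$G_\ell(s)\le\frac12$ and
\[
 G_n(t)\le G_\ell(t)^{N^\gamma}\qquad\text{for all $t\ge s$ and $n\ge n_0$,
 where $N=2^n$.}
\]
\end{lemma}
\begin{proof}
Choose $\theta\in(0,1)$ with $\sqrt{2(1-\theta)}>2^\gamma$. By
Theorem~\ref{thm:main}, $G_j(s)\to0$. Hence there is an $\ell$ with
$G_j(t)\le G_j(s)\le2^{-1/\theta}$ for all $j\ge\ell$ and $t\ge s$. In this
range, a fast step gives $G_{j+1}(t)=G_j(t)^2$, and a slow step gives
$G_{j+1}(t)\le2G_j(t)\le G_j(t)^{1-\theta}$. Thus $G_n(t)\le G_\ell(t)^{e_n}$,
where $e_n$ is a product with a factor $2$ for each fast step and $1-\theta$ for
each slow step between levels $\ell$ and $n$. By the strong law of large numbers,
$e_n^{1/n}\to\sqrt{2(1-\theta)}$ almost surely, so eventually $e_n\ge N^\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:runtime}]
Both parts use the same counting argument. Let $s>F^{-1}(R)$, and suppose that
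on almost every path with $t^*<s$, the string $b_1\cdots b_n$ has a given
property for all large $n$. By Fatou's lemma and \eqref{eq:count}, more than
$RN$ strings in $\{0,1\}^n$ then have that property once $n$ is large.

(i) Fix $s>F^{-1}(R)$ and a path as in Lemma~\ref{lem:fast}, with
$\gamma=\frac14$. By \eqref{eq:tail} and Markov's inequality,
\[
 G_\ell(t)\le\min\big\{\tfrac12,\;2^\ell e^{-at}\,\Er e^{aT}\big\}
 \qquad\text{for }t\ge s\,.
\]
Hence $G_\ell(t)\le e^{-c(t-s)}$ on $[s,\infty)$ for some $c>0$ depending on the
path. Since $\lambda=O(\log N)$, the lemma gives $G_n(t)\le e^{-2\lambda(t-s)}$
on $[s,\infty)$ for all large $n$. For such $n$,
\[
 \int e^{\lambda t}\,dF_n(t)
 \le e^{\lambda s}+\int_s^\infty\lambda e^{\lambda t}G_n(t)\,dt
 \le2e^{\lambda s}\,.
\]
By the counting argument and the choice of $S$, we have
$\Er e^{\lambda T_b}\le2e^{\lambda s}$ for all $b\in S$ when $n$ is large.
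Jensen's inequality now gives
\[
 \Er T_D\le\frac1\lambda\log\sum_{b\in S}\Er e^{\lambda T_b}
 \le s+\frac{\log(2NR)}{\lambda}=s+\varepsilon+o(1)\,.
\]
The set $S$ does not depend on $s$, so we may let $s$ decrease to $F^{-1}(R)$.

(ii) Replacing $T$ by $\min(T,s+1)$ changes neither $F^{-1}(R)$ nor any
$F_b(s)$, so in estimating these values we may assume $\Er T<\infty$. Choose
$\gamma\in(\beta,\frac12)$. Lemma~\ref{lem:fast} and the counting argument show
that $1-F_b(s)\le2^{-N^\gamma}$ for all $b\in S$ when $n$ is large. The union
bound gives $\mathsf{P}[T_D>s]\le N2^{-N^\gamma}\le2^{-N^\beta}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $h(z)=\sqrt{z(1-z)}$. For $z\in[0,1]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:contract}
 h(z^2)+h(2z-z^2)=h(z)\Big(\sqrt z\sqrt{1+z}+\sqrt{1-z}\sqrt{2-z}\Big)
 \le\sqrt3\,h(z)\,.
\end{equation}
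Put $D_n=\int_0^\infty h(F_n(t))\,dt$, so that $g_n\le D_n$.

By Markov's inequality, $1-F(t)=O(t^{-\alpha})$. A fast step squares the tail
and a slow step at most doubles it. Choose $k\ge1$ with $2^k\alpha>2$, and let
$\tau$ be the level of the $k$th fast step, which is almost surely finite. Then
$G_\tau(t)=O(t^{-2^k\alpha})$, so both $m_\tau$ and $D_\tau$ are finite.

Condition on one of the countably many values of the prefix
$b_1\cdots b_\tau$. The later bits remain independent and fair, so
\eqref{eq:contract} bounds the conditional mean of $D_{\tau+j}$ by
$(\sqrt3/2)^jD_\tau$. Therefore $\sum_{j\ge0}\rho^{-j}D_{\tau+j}$ has finite
conditional mean, and $g_n=O(\rho^n)$ almost surely. Identity \eqref{eq:mean}
holds for $n\ge\tau$. It shows that $m_n$ converges to a finite limit $t^*$, with
\[
 |m_n-t^*|\le\sum_{j\ge n}g_j=O(\rho^n)\,.
\]
Steps 2 and 3 of the proof of Theorem~\ref{thm:main} now apply, the former for
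$n\ge\tau$, and \eqref{eq:key} gives the stated rate.

For the converse, suppose that $\|F_n-H_a\|_{L_p}<\infty$ for some path, $n$,
$a$ and $p$. By \eqref{eq:tail}, $G_n\ge(1-F)^{2^n}$. Hence
$C=\int_0^\infty(1-F(t))^r\,dt$ is finite for $r=p2^n$. Monotonicity gives
$t\,(1-F(t))^r\le C$ for all $t>0$, so $\Er T^\alpha<\infty$ whenever
$0<\alpha<1/r$.
\end{proof}

\section*{Appendix}
We record the classical result used in Step 1 of the proof of
Theorem~\ref{thm:main}.

\begin{theorem}[Doob; see {\cite[Chapter~11]{williams}}]
Let $(M_n)_{n\ge0}$ be a real valued martingale with $M_n\ge0$ for all $n$. Then
$M_n$ converges almost surely to a finite random variable.
\end{theorem}

\end{document}
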